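\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{thm}{Theorem}

\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Extremal Beurling zeta functions]{Extremal Beurling zeta functions with a functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{11N80 (primary), 11M41, 30B50 (secondary)}

\begin{abstract}
The zero-free region of de la Vall\'ee Poussin and the convexity bound hold for every Beurling zeta function with a functional equation of Riemann's type. Our main result is that neither can be improved in this class. For every gamma factor of degree $d>4$ and every large conductor $q$, we construct a discrete system of Beurling primes whose zeta function is entire except for a simple pole at $s=1$, satisfies the functional equation, has infinitely many zeros within $\Oh(1/\log t)$ of the line $\Re s=1$, and attains the convexity exponent throughout the critical strip. We also obtain systems with the same functional equation that have a real zero in $(1-q^{-c},1)$, and others that satisfy the Lindel\"of hypothesis.
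\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be an increasing and unbounded sequence of real numbers greater than one, and let $N$ be the multiplicative semi-group generated by $P$. These are the generalised primes and integers of A.~Beurling \cite{beurling}. With $s=\sigma+\im t$, their zeta function is
\begin{equation}\label{euler}
	\zeta_N(s)=\sum_{n\in N}\frac1{n^s}=\prod_{p\in P}\frac1{1-p^{-s}},
\end{equation}
which we assume to converge for $\sigma>1$. For the ordinary primes, B.~Riemann proved that
\begin{equation}\label{riemann}
	\zeta_N(s)=\frac{A}{s-1}+E(s),
\end{equation}
with $A>0$ and $E$ entire, and that there is a functional equation. The aim of this paper is to find out how much these properties say about the zeros and the size of a zeta function.

The question is suggested by a paper of J.-F.~Olsen \cite{olsen}. Since the zeta function of a set of integers typically has no analytic continuation, he replaced \eqref{riemann} by an identity between integral operators, and compared this pole-like behaviour with the prime number theorem for the underlying Beurling primes. We go to the other extreme, and require that \eqref{riemann} holds literally, together with a functional equation.

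To be precise, let
\begin{equation*}
	\gamma(s)=\prod_{i=1}^r\Gamma(\alpha_is+\beta_i),\qquad \gamma_q(s)=q^{s/2}\gamma(s),\qquad d=2\sum_{i=1}^r\alpha_i,
\end{equation*}
where $\alpha_i>0$, $\beta_i\geq0$ and $\beta_1=0$. We call $d$ the degree and $q>0$ the conductor. The system $N$ is said to be of \emph{type} $(\gamma,q)$ if \eqref{riemann} holds and
\begin{equation}\label{fe}
	\xi(s)=s(s-1)\gamma_q(s)\zeta_N(s)\quad\text{is entire of order one, with}\quad \xi(s)=\xi(1-s).
\end{equation}
The norms of the ideals of a number field, counted with multiplicity, form such a system, and $d$ is then the degree of the field.

The classical arguments (see \cite[chapter 5]{ik}) apply to every system of type $(\gamma,q)$. First, there is a constant $c>0$ such that $\zeta_N$ has no zeros in the region
\begin{equation}\label{region}
	\sigma>1-\frac{c}{\log\big((q+2)(|t|+2)\big)},
\end{equation}
with the possible exception of one real zero, the Siegel zero. Second, and as a consequence, the Chebyshev function $\psi_P(x)=\sum_{p^k\leq x}\log p$ satisfies
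\begin{equation}\label{pnt}
	\psi_P(x)=x+\Oh\big(x\e^{-c\sqrt{\log x}}\big).
\end{equation}
Third, let $\mu_N(\sigma)$ be the infimum of the numbers $\mu$ for which $\zeta_N(\sigma+\im t)=\Oh(|t|^\mu)$ as $|t|\to\infty$. Then we have the convexity bound
\begin{equation}\label{convexity}
	\mu_N(\sigma)\leq\frac d2(1-\sigma),\qquad 0\leq\sigma\leq1.
\end{equation}
For number fields, the Riemann and Lindel\"of hypotheses predict that much more is true.

Our results hold for every $\gamma$ of degree $d>4$ and all large $q$. In Theorem~\ref{existence theorem}, we show that systems of type $(\gamma,q)$ exist, whether or not $d$ is an integer. They may be chosen to satisfy the Lindel\"of hypothesis, and to have no zeros in a prescribed half-plane $\sigma\geq\theta>1/2$. Theorem~\ref{main theorem} is the main result. It provides a system of the same type with a sequence of zeros for which
\begin{equation*}
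	1-\Re\rho\sim\frac{c}{\log\Im\rho},
\end{equation*}
and with equality in \eqref{convexity} for all $0\leq\sigma\leq1$. Hence \eqref{region} and \eqref{pnt} are best possible up to the values of the constants, and no subconvexity bound follows from \eqref{euler}, \eqref{riemann} and \eqref{fe}. In Theorem~\ref{siegel theorem}, we show that the Siegel zero also occurs, within a negative power of $q$ from the point $s=1$. In all these systems, different products of primes are different real numbers, so every coefficient in \eqref{euler} equals one.

The idea is to let the later primes repair the errors made by the earlier ones. We first replace a smooth density of primes near $x$ by actual primes, in such a way that the error is exponentially small at frequencies up to almost $x^{1/2}$. By Theorem~\ref{completion theorem}, an error which is this small at frequencies somewhat beyond $x^{2/d}$ can be completed to an exact solution of the functional equation by a term supported strictly to the right of $x$. This term is then absorbed in the density from which the later primes are chosen.

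The closest earlier work is that of H.~Diamond, H.~Montgomery and U.~Vorhauer \cite{dmv}. They showed that \eqref{region} and \eqref{pnt} are optimal if one only assumes that the counting function of $N$ is $Ax+\Oh(x^\theta)$ with $1/2<\theta<1$. Their method was developed by W.-B.~Zhang \cite{zhang}, by F.~Broucke and J.~Vindas \cite{bv}, and by Broucke \cite{broucke}. It was used by Broucke, G.~Debruyne and Sz.~R\'ev\'esz \cite{bdr} to prescribe zeros and poles in the half-plane $\sigma>0$. These constructions do not give a functional equation. We take from them the random choice of points in the first half of Lemma~\ref{block lemma}, and the form of the product \eqref{product}. Functional equations for Beurling zeta functions were considered by T.~Hilberdink and M.~Lapidus \cite{hl}, who gave a criterion for one to hold. The earlier examples known to us of systems satisfying \eqref{riemann} and \eqref{fe} are all of arithmetic origin. Without an Euler product, a functional equation does not even keep the zeros out of the half-plane $\sigma>1$, as was shown by H.~Davenport and H.~Heilbronn \cite{dh}. Finally, Euler products over the ordinary primes with prescribed zeros, but again without a functional equation, were built block by block by K.~Seip \cite{seip}.

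The paper is organised as follows. Theorem~\ref{completion theorem} is stated and proved in section~\ref{section: completion}. The construction is carried out in section~\ref{section: construction}, where it gives Theorem~\ref{existence theorem}. Sections~\ref{section: main} and~\ref{section: siegel} contain theorems~\ref{main theorem} and~\ref{siegel theorem}, and section~\ref{section: remarks} records what is left open.

\section{Solving the functional equation with a delay}\label{section: completion}

From now on $\gamma$ is fixed, with $d>4$. The constants denoted by $C$, and those implicit in $\lesssim$, may depend on $\gamma$ but not on $q$. We write
\begin{equation*}
	T=|t|+2,\qquad \hat\nu(s)=\int_\R\e^{-su}\dif\nu(u),\qquad S(z)=\frac{\sinh z}{z}.
\end{equation*}
We call $\hat\nu$ the transform of $\nu$, and identify a function $\lambda$ with the measure $\lambda(u)\dif u$. Observe that $|S(z)|\leq\e^{|\Re z|}\min\{1,1/|z|\}$.

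In the following theorem, $f$ should be thought of as the transform of a distribution which is supported near $u=j$ and has almost no frequencies below $M$.

\begin{theorem}\label{completion theorem}
Let $q\geq1$ and $j,M\geq0$. Suppose that $f$ is entire, is real on $\R$, and satisfies
\begin{align}
	|f(s)|&\leq(1+|s|)^2\e^{-j\sigma+2|\sigma|}&&\text{for all }s,\label{size}\\
	|f(s)|&\leq(1+|s|)^2\e^{-j\sigma-M}&&\text{for }|s|\leq M.\label{gap}
\end{align}
Then there is a function $R_f$, analytic for $\sigma>0$ and depending linearly on $f$ for fixed $j$ and $q$, with the following properties.
\begin{enumerate}
\item[(a)] The function $\gamma_q(f+R_f)$ extends to an entire function which is bounded in vertical strips and invariant under $s\mapsto1-s$.
\item[(b)] For $\sigma>3/2$, the function $R_f$ is the transform of a real continuous function supported in $[j+10,\infty)$.
\item[(c)] For $1/2<\sigma\leq2$,
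\begin{equation*}
	|R_f(s)|\lesssim(qT^d)^{1/2-\sigma}|f(1-s)|+\frac{q^{-1/8}}{\sigma-1/2}\exp\Big(C(\e^jq^{-1/2})^{2/d}-M\Big).
\end{equation*}
\end{enumerate}
\end{theorem}

The existence of solutions of a functional equation whose inverse transforms vanish on an initial interval is familiar from the Sonine spaces of L.~de Branges \cite{debranges}. What we need in addition is the estimate (c).

\begin{proof}
Let $\Sigma_x$ be the half-strip $\{\sigma\leq x,\ |t|\leq x\}$. For $x>0$, its interior contains all the poles of $\gamma$. By Stirling's formula and the reflection formula,
\begin{align}
	\big|\Gamma\big(\tfrac d2(s-\tfrac12)+1\big)/\gamma(s)\big|&\leq C^\sigma(1+|s|)^C,&&\sigma\geq\tfrac12,\label{stirling1}\\
	|\gamma(1-s)/\gamma(s)|&\leq C^\sigma(1+|s|)^{d(1/2-\sigma)},&&\sigma\geq\tfrac12,\ 1-s\notin\Sigma_{1/8},\label{stirling2}\\
	|\gamma(s)|&\leq C^{1+|s|}(1+|s|)^{-d|s|/2},&&s\in\overline{\Sigma_{1/4}\setminus\Sigma_{1/8}}.\label{stirling3}
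\end{align}
We use two classical facts about the Bessel function
\begin{equation*}
	K_z(2y)=\int_0^\infty\e^{-2y\cosh v}\cosh(zv)\dif v,\qquad y>0,
\end{equation*}
which is even and entire of order one in $z$. The first is Sonine's formula \cite[\S13.6]{watson},
\begin{equation*}
	\frac{y^zK_z(2y)}{\Gamma(z+1)}=\int_0^\infty\frac{J_0(2yv)\,v}{(1+v^2)^{z+1}}\dif v,\qquad\Re z>0.
\end{equation*}
Since $|J_0|\leq1$, this expression has modulus at most $1/(2\Re z)$. The second is the theorem of G.~P\'olya \cite{polya} that the zeros of $z\mapsto K_z(2y)$ are purely imaginary.

For an integer $l$ and a constant $C_1\geq1$, we define
\begin{equation*}
	\Phi(s)=K_{d(s-1/2)/2}(2y)\,S(s-\tfrac12)^l,\qquad y^{d/2}=\max\{1,\,C_1\e^{j+10}q^{-1/2}\}.
\end{equation*}
Then $\Phi$ is entire and bounded in vertical strips, and $\Phi(s)=\Phi(1-s)$. By Sonine's formula and \eqref{stirling1}, we may fix $l$, and then $C_1$, in terms of $\gamma$ so that
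\begin{equation}\label{phi upper}
	\left|\frac{\Phi(s)}{\gamma_q(s)}\right|\lesssim\frac{q^{-1/4}\,\e^{-(j+10)(\sigma-1/2)}}{(\sigma-1/2)(1+|s|)^2},\qquad\sigma>\frac12.
\end{equation}
By P\'olya's theorem, $\Phi(s)/\Phi(1/2)$ is a product of factors $1+(s-1/2)^2/\tau^2$ with $\tau$ real. These have modulus at least one when $|t|\leq|\sigma-1/2|$. Hence $|\Phi|\geq K_0(2y)\geq\e^{-4y}$ on $\Sigma_{1/4}$.

We use $\Phi$ to remove the poles of $\gamma_qf$. Put $g=\gamma_qf/\Phi$. On $\Sigma_{1/4}$ we have $|q^{s/2}\e^{-js}|\leq q^{1/8}y^{d|s|/2}$. On the set in \eqref{stirling3}, it therefore follows from \eqref{size} that
\begin{equation*}
	|g(s)|\lesssim q^{1/8}\e^{4y}\Big(\frac{Cy}{1+|s|}\Big)^{d|s|/2}\lesssim q^{1/8}\e^{Cy-2|s|}.
\end{equation*}
By \eqref{gap}, we gain a factor $\e^{-M}$ when $|s|\leq M$. So, on the whole of this set,
\begin{equation*}
	|g(s)|\lesssim H\e^{-|s|},\qquad\text{where}\quad H=q^{1/8}\e^{Cy-M}.
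\end{equation*}
For $x=1/8$ and $x=1/4$, let
\begin{equation*}
	g_x(s)=\frac1{2\pi\im}\int_{\partial\Sigma_x}\frac{g(w)}{w-s}\dif w,
\end{equation*}
with the positive orientation. Between the two contours we have $g_{1/4}-g_{1/8}=g$. Hence we get an entire function $F$, real on $\R$, by setting $F=\Phi g_{1/4}$ in the interior of $\Sigma_{1/4}$, and $F=\gamma_qf+\Phi g_{1/8}$ outside $\Sigma_{1/8}$. It satisfies
\begin{equation}\label{F bound}
	|F|\lesssim H|\Phi|\quad\text{on }\Sigma_{3/16},\qquad|F-\gamma_qf|\lesssim H|\Phi|\quad\text{off }\Sigma_{3/16}.
\end{equation}

We now define $R_f$ by the relation $\gamma_q(s)\big(f(s)+R_f(s)\big)=F(s)+F(1-s)$. Then (a) follows from \eqref{F bound}. Moreover, \eqref{stirling2} and \eqref{F bound} give, for $\sigma>1/2$,
\begin{equation*}
	|R_f(s)|\lesssim C^\sigma\big(q(1+|s|)^d\big)^{1/2-\sigma}|f(1-s)|+H\left|\frac{\Phi(s)}{\gamma_q(s)}\right|.
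\end{equation*}
Combined with \eqref{phi upper}, this yields (c). By \eqref{size}, and since $d>4$, it also shows that $R_f(s)=\Oh\big(\e^{-(j+10)\sigma}(1+|s|)^{-2}\big)$ for $\sigma\geq3/2$, with a constant depending on $j$ and $q$. We obtain (b) by Laplace inversion, moving the line of integration to the right.
\end{proof}

\section{Construction of systems of type $(\gamma,q)$}\label{section: construction}

In this section we describe the construction, and apply it in its simplest form.

\begin{theorem}\label{existence theorem}
Let $d>4$ and $1/2<\theta<1$. For all sufficiently large $q$ there is a system $N$ of type $(\gamma,q)$ such that $\zeta_N$ has no zeros for $\sigma\geq\theta$, and $\mu_N(\sigma)=0$ for $\sigma\geq1/2$.
\end{theorem}

We need four lemmas. The first one chooses the logarithms of the primes in one block. Part (i) is proved by the sampling argument of \cite{dmv,bv}. For part (ii), we adapt the topological argument by which A.~Bondarenko, D.~Radchenko and M.~Viazovska \cite{brv} constructed spherical designs.

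\begin{lemma}\label{block lemma}
Let $j\geq10$, let $I\subset[j,j+2]$ be a compact interval, and let $\lambda$ be a measurable function on $I$ with $0\leq\lambda(u)\leq\e^u$ and integral $n$. Then there is a set $X\subset I$ of $\lfloor n\rfloor$ points such that the measure $W=\sum_{u\in X}\delta_u-\lambda$ has the following properties.
\begin{enumerate}
\item[(i)] For $|\sigma|\leq2$ we have $|\hat W(s)|\leq C_0\e^{j(1/2-\sigma)}\sqrt{j+\log T}$.
\item[(ii)] If $n\geq n_0$ is an integer and $\sup\lambda\leq100\inf\lambda$, then $|\hat W(s)|\leq\e^{-j\sigma-M}$ whenever $|s|\leq M\leq10^{-5}\sqrt n$.
\end{enumerate}
Here $C_0$ and $n_0$ are absolute constants. Moreover, given a finite set which is linearly independent over $\Q$, we may choose $X$ so that it remains independent when the points of $X$ are adjoined.
\end{lemma}

\begin{proof}
Divide $I$ into $\lfloor n\rfloor$ consecutive cells of $\lambda$-mass one, and a remainder of mass less than one. Choose one point in each cell, independently and with density $\lambda$. Since $n\leq\e^{j+2}$, Hoeffding's inequality shows that, for a fixed $s$ with $|\sigma|\leq2$,
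\begin{equation*}
	|\e^{js}\hat W(s)|\leq C\e^{j/2}\sqrt{j+\log T}
\end{equation*}
outside an event of probability $(\e^jT)^{-4}$. The sum of these probabilities over the points of $\e^{-j}(\Z+\im\Z)$ in the strip is less than one. As the derivative of $\e^{js}\hat W(s)$ is $\Oh(\e^j)$ in the strip, we get (i) with positive probability. The linear independence holds almost surely.

Under the hypothesis of (ii), we move at most $\sqrt n$ of the points. This only affects the constant in (i). Map $I$ affinely onto $[-1,1]$, so that the cells have length at most $200/n$. Put $D=\lfloor\sqrt n/3000\rfloor$, and divide $[0,\pi]$ into $200D$ equal arcs. The image of an arc under the cosine has length at least $2(200D)^{-2}\geq400/n$, and so it contains a cell. Thus we find distinct points $\cos\theta_k$ of $X$, with $\theta_k$ in the $k$th arc.

Let $\mathcal V$ be the space of real polynomials of degree at most $D$, modulo constants. For $f\in\mathcal V$, write $\tilde f(\theta)=f(\cos\theta)$ and $\|f\|=\int_{-1}^1|f'|=\int_0^\pi|\tilde f'|$. The measure $W$ has total mass zero and its distribution function is bounded by one, so $|\int f\dif W|\leq\|f\|$. Define a continuous map $\Psi:\mathcal V\to\mathcal V^*$ by
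\begin{equation*}
	\Psi(f)g=\int g\dif W+\sum_k\Big(\tilde g\big(\theta_k+x_k(f)\big)-\tilde g(\theta_k)\Big),
\end{equation*}
where
\begin{equation*}
	x_k(f)=\frac1{8D}\cdot\frac{\tilde f'(\theta_k)}{\max\{|\tilde f'(\theta_k)|,1/100\}}.
\end{equation*}
Suppose that $\|f\|=1$. Bernstein's inequality in $L^1$ gives $\int_0^\pi|\tilde f''|\leq D$. Comparing $\tilde f'$ on each arc with its value at $\theta_k$, we find that
\begin{equation*}
	\sum_k|\tilde f'(\theta_k)|\geq\frac{200D}\pi-D\geq62D,\qquad\text{whence}\qquad\sum_kx_k(f)\tilde f'(\theta_k)\geq\frac{15}2.
\end{equation*}
No point belongs to more than $18$ of the intervals $|\theta-\theta_k|\leq1/(8D)$, and the integral of $|\tilde f''|$ over their union is at most $2D$. By Taylor's formula,
\begin{equation*}
	\Psi(f)f\geq-1+\frac{15}2-\frac{18\cdot2D}{8D}>0.
\end{equation*}
It follows from Brouwer's theorem that $\Psi(f)=0$ for some $f$ in the unit ball. We move the points $\cos\theta_k$ to $\cos(\theta_k+x_k(f))$. The new measure $W$ annihilates all polynomials of degree at most $D$.

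Returning to $I$, and expanding $\e^{-s(u-j)}$ in a Taylor series, we get for $|s|\leq D/20$ and large $n$ that
\begin{equation*}
	|\e^{js}\hat W(s)|\leq2n\sum_{k>D}\frac{(D/10)^k}{k!}\leq2n\e^{-D}<\e^{-D/20}.
\end{equation*}
This gives (ii). Since the last inequality is strict, we may restore the linear independence by a small perturbation of the points that were moved.
\end{proof}

The second lemma provides a low-pass filter. We fix an integer $m\geq d$.

\begin{lemma}\label{filter lemma}
For all large $M$ there is a real continuous function, supported in $[-1,1]$, whose transform $\kappa_M$ satisfies $|\kappa_M(s)|\leq\e^{|\sigma|}$ for all $s$, and
\begin{equation*}
	|1-\kappa_M(s)|\leq\e^{-2M}\quad(|s|\leq M),\qquad|\kappa_M(s)|\lesssim(1+T/M)^{-m}\quad(|\sigma|\leq2).
\end{equation*}
\end{lemma}

\begin{proof}
Let $n$ be the least even integer with $n\geq2M$, and set
\begin{equation*}
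	\kappa_M(s)=\int_{-20n}^{20n}S\Big(\frac{s-\im v}n\Big)^n\dif v\Big/\int_\R S\Big(\frac{\im v}n\Big)^n\dif v.
\end{equation*}
The function $S(s/n)^n$ is the transform of an even continuous function supported in $[-1,1]$, and so is $\kappa_M$. We have $0\leq\kappa_M(\im t)\leq1$, and the first bound follows from the Phragm\'en--Lindel\"of principle. The denominator is at least one. By Cauchy's theorem, it equals the integral in the numerator extended over $\R$. For $|s|\leq n$, this gives $|1-\kappa_M(s)|\leq2n\int_{19}^\infty(\e/w)^n\dif w\leq\e^{-n}$. Finally, if $|\sigma|\leq2$ and $|t|\geq40n$, then $|\kappa_M(s)|\leq40n\e^2(2n/|t|)^n\lesssim(M/T)^m$.
\end{proof}

We now set up the construction. Fix $a$ with $2/d<a<1/2$. For large $q$, put
\begin{equation*}
	J=\Big\lfloor\frac{\log q}{100}\Big\rfloor,\qquad M_j=\e^{aj}\quad(j\geq J).
\end{equation*}
We also use a second sequence $(M_j')_{j\geq J}$, which is either $(M_j)$ or $(j\e^{2j/d})$. In both cases $M_j\geq M_j'\geq j\e^{2j/d}$. For $j<J$ we put $M_j=M_j'=0$, and we agree that $\kappa_0=0$. The symbol $\E$ stands for $\exp(C\sqrt{\log T})$, where $C$ may change from line to line.

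The logarithms of the primes will be drawn from a density $\lambda_0+\lambda_1+\lambda_2$. The main term is $\lambda_0(u)=\e^u/u$ for $u\geq10$, and $\lambda_0(u)=0$ otherwise. Put $Z=\exp\hat\lambda_0$. The derivative of $\hat\lambda_0$ is $-\e^{-10(s-1)}/(s-1)$. It follows that $(s-1)Z(s)$ is entire and without zeros, and that
\begin{equation}\label{Z size}
	|s(s-1)Z(s)|\asymp T^2,\qquad1/2\leq\sigma\leq3.
\end{equation}
The second term is at our disposal. It is a real function with $|\lambda_1|\leq\lambda_0$, for which $B=\exp\hat\lambda_1$ continues analytically to $\sigma>1/2$. The third term will be dictated by the functional equation.

Call a sequence $(X_j,W_j)_{j\geq10}$ \emph{admissible} if, for every $j$,
\begin{itemize}
\item $X_j\subset[j,j+2]$ has at most $\e^{j+2}$ points,
\item $W_j$ is a real measure on $[j,j+2]$ of total variation at most $2\e^{j+2}$,
\item $W_j$ satisfies (i) of Lemma~\ref{block lemma},
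\item if $j\geq J$, then $|\hat W_j(s)|\leq\e^{-j\sigma-M_j}$ for $|s|\leq M_j$.
\end{itemize}
We refer to $(X_j,W_j)$ as block $j$. The estimates below are uniform over all admissible sequences. Put
\begin{equation*}
	W=\sum_jW_j,\qquad\Pi=\sum_j\sum_{u\in X_j}\sum_{k\geq2}\frac{\delta_{ku}}k,\qquad G=\exp(\hat W+\hat\Pi).
\end{equation*}
Summing over the blocks, we see that $\hat W$ and $G$ are analytic for $\sigma>1/2$, and that for each $\epsilon>0$,
\begin{equation}\label{G size}
	|\hat W|+|G|+|G|^{-1}\lesssim\E,\qquad1/2+\epsilon\leq\sigma\leq2.
\end{equation}

We cut $s(s-1)ZGB$ into pieces to which Theorem~\ref{completion theorem} applies. Write
\begin{equation*}
	ZGB=1+\hat W+\hat\nu+\hat\nu',\qquad\hat\nu=ZG-1-\hat W,\qquad\hat\nu'=(B-1)ZG.
\end{equation*}
Here and below, a dash on $\nu$, $Y$ or $M$ is a label and not a derivative. The measures $\nu$ and $\nu'$ are real and supported in $[10,\infty)$. They are dominated by the convolution exponential $\exp^*(2\lambda_0+|W|+\Pi)$, so their total variation on $[0,u]$ is $\Oh(\e^{3u/2})$. Choose a real smooth function $\phi$, supported in $[-1,1]$, with $\sum_{j\in\Z}\phi(u-j)=1$. Put $Y=s(s-1)\hat\nu$, and
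\begin{equation}\label{pieces}
\begin{split}
	Y_j(s)&=\int(\partial_u^2+\partial_u)\big(\phi(u-j)\e^{-su}\big)\dif\nu(u)\\
	&=\frac1{2\pi\im}\int_{\Re z=2}Y(z)\hat\phi(s-z)\e^{j(z-s)}\dif z.
\end{split}
\end{equation}
Then $|Y_j(s)|\lesssim\e^{3j/2}(1+|s|)^2\e^{-j\sigma+|\sigma|}$, and $\sum_jY_j=Y$ for $\sigma>3/2$. Define $Y'$ and $Y_j'$ in the same way from $\nu'$. By the \emph{pieces} we mean the functions
\begin{equation*}
	s(s-1),\qquad s(s-1)\hat W_j,\qquad(1-\kappa_{M_j})Y_j,\qquad(1-\kappa_{M_j'})Y_j',
\end{equation*}
where the first is given the index $j=0$. After division by $C\e^{3j/2}$, each piece $f$ satisfies \eqref{size} and \eqref{gap}, with $M=M_j'$ for the last kind and $M=M_j$ for the others. Hence $R_f$ is defined, and we set
\begin{equation}\label{U}
	U=\frac1{s(s-1)ZG}\bigg(\sum_fR_f-\sum_{j\geq J}\big(\kappa_{M_j}Y_j+\kappa_{M_j'}Y_j'\big)\bigg).
\end{equation}
Subject to convergence, we then have
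\begin{equation}\label{identity}
	s(s-1)ZG(B+U)=\sum_f(f+R_f),\qquad3/2<\sigma\leq2.
\end{equation}

\begin{lemma}\label{U lemma}
Let $\epsilon>0$ and $1/2+3\epsilon\leq\sigma_1\leq1$, and put
\begin{equation*}
	p=\min\{2,\,(\sigma_1-1/2-2\epsilon)/a\}.
\end{equation*}
For $\sigma_1\leq\sigma\leq2$, the moduli of those terms of $U$ which do not come from $Y'$ have sum $\lesssim\e^{-\epsilon J}T^{-p}\E$. If $B$ is bounded for $1/2<\sigma\leq2$ and $M_j'=M_j$, the same holds for the remaining terms. The constants may depend on $\epsilon$ and on the bound for $B$.
\end{lemma}

\begin{proof}
We apply part (c) of Theorem~\ref{completion theorem} to the pieces. The second terms in (c) contribute at most a constant times
\begin{equation*}
	q^{-1/8}\bigg(\sum_{j<J}\e^{3j/2}+\sum_{j\geq J}\e^{3j/2}\exp\big((C-j)\e^{2j/d}\big)\bigg)\lesssim\e^{-J}.
\end{equation*}
If $j\geq J$ and $M\geq T$, then \eqref{gap} gives $|f(1-s)|\lesssim T^2\e^{5j/2-M}$. Hence, for any collection of pieces,
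\begin{equation}\label{R sum}
	\sum_f|R_f(s)|\lesssim\e^{-J}+(qT^d)^{1/2-\sigma}\bigg(T^2+\sum_{f:\ j<J\text{ or }M<T}|f(1-s)|\bigg).
\end{equation}

By \eqref{Z size} and \eqref{G size}, we have $|Y|\lesssim T^2\E$ for $1/2+\epsilon\leq\sigma\leq2$. Since $\hat\phi$ decays rapidly in vertical strips, we may move the line in \eqref{pieces} to $\Re z=1/2+\epsilon$, and get
\begin{equation}\label{square root}
	|Y_j(s)|\lesssim T^2\E\,\e^{j(1/2+\epsilon-\sigma)},\qquad-1\leq\sigma\leq2.
\end{equation}
The same bound holds for the pieces of the first three kinds. For these, the last sum in \eqref{R sum} only involves indices with $\e^j\leq\e^JT^{1/a}$. Since $qT^d\geq(\e^JT^{1/a})^2$, the right-hand side of \eqref{R sum} is
\begin{equation*}
	\lesssim\e^{-J}+T^2\E\,(\e^JT^{1/a})^{1/2+\epsilon-\sigma}\lesssim\e^{-\epsilon J}T^{2-p}\E.
\end{equation*}
Next, $|\kappa_{M_j}|\lesssim(M_j/T)^p$, and so \eqref{square root} gives
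\begin{equation*}
	\sum_{j\geq J}|\kappa_{M_j}Y_j|\lesssim T^{2-p}\E\sum_{j\geq J}\e^{j(1/2+\epsilon-\sigma+ap)}\lesssim\e^{-\epsilon J}T^{2-p}\E.
\end{equation*}
It remains to divide by $s(s-1)ZG$, using \eqref{Z size} and \eqref{G size}. If $B$ is bounded, then $|Y'|\lesssim T^2\E$, and the argument applies to $Y'$ as well.
\end{proof}

From now on, we fix $\epsilon\in(0,1/8)$ so small that $(1/2-3\epsilon)/a>1+\epsilon$. With $\sigma_1=1-\epsilon$, the bound of Lemma~\ref{U lemma} is then
\begin{equation}\label{U bound}
	\lesssim\e^{-\epsilon J}T^{-1-\epsilon},\qquad1-\epsilon\leq\sigma\leq2.
\end{equation}

The function $ZG(B+U)$ is designed to satisfy the functional equation for every admissible sequence. The last lemma says that the sequence can be chosen so that this function is an Euler product.

\begin{lemma}\label{recursion lemma}
Let $q$ be large. Suppose that $\lambda_0+\lambda_1$ is positive on $[10,\infty)$, varies there by a factor of at most $30$ on intervals of length two, and is at least $u\e^{2au}$ for $u\geq J$. Suppose also that the following holds for every admissible sequence.
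\begin{enumerate}
\item[(i)] For $3/2<\sigma<2$ we have $|U/B|\leq1/2$, and the sum of the moduli of the terms of $U$ is dominated by a bounded integrable function of $t$.
\item[(ii)] The function
\begin{equation}\label{lambda2}
	\lambda_2(u)=\frac1{2\pi\im}\int_{\Re s=7/4}\log\Big(1+\frac{U(s)}{B(s)}\Big)\e^{su}\dif s
\end{equation}
satisfies $|\lambda_2|\leq(\lambda_0+\lambda_1)/2$ on $[10,\infty)$.
\end{enumerate}
Then, for some admissible sequence, $ZG(B+U)$ is the zeta function of a system of type $(\gamma,q)$ whose primes are multiplicatively independent.
\end{lemma}

\begin{proof}
We claim that the real function $\lambda_2$ vanishes on $(-\infty,10)$, and that its restriction to $(-\infty,u)$ depends only on the blocks of index $i\leq u-7$.

Expand $\nu$ and $\nu'$ in convolution products of $\lambda_0$, $\lambda_1$, $W$ and $\Pi$. Every term which involves block $i$ either contains a higher prime power from that block, or contains a second factor. Such a term is supported in $[i+10,\infty)$. Thus $Y_j$ and $Y_j'$ depend only on the blocks with $i\leq j-9$.

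By (i), the function $ZGU$ is the transform of a continuous function $g$, which may be computed term by term from \eqref{U}. The terms containing $\kappa_{M_j}Y_j$ and $\kappa_{M_j'}Y_j'$ are supported in $[j-2,\infty)$, and have $j\geq J\geq12$. By part (b) of Theorem~\ref{completion theorem}, the term containing $R_f$ is supported in $[j+10,\infty)$, and it depends only on the blocks with $i\leq j$. So the claim holds with $g$ in place of $\lambda_2$. Next, $U/B$ is the transform of
\begin{equation*}
	V=g*\exp^*(-\lambda_0-\lambda_1-W-\Pi).
\end{equation*}
As $g$ is supported in $[10,\infty)$, the claim holds for $V$ too. By expanding the logarithm, we get $\lambda_2=\sum_{k\geq1}(-1)^{k-1}V^{*k}/k$, and the claim follows.

We now choose the blocks recursively. Suppose that those of index less than $j$ have been chosen. Complete them to an admissible sequence by empty sets and zero measures, and let $\lambda=\lambda_0+\lambda_1+\lambda_2$ be the resulting density. By the claim, no later choice will alter $\lambda$ on $[10,j+2)$. Put $u_i=i$ for $i\leq J$. For $i>J$, let $u_i$ be the least number $u\geq i$ for which $\int_J^u\lambda$ is an integer. By the hypotheses, $u_i\leq i+1/2$. We obtain $(X_j,W_j)$ by applying Lemma~\ref{block lemma} to $\lambda$ on $[u_j,u_{j+1}]$, keeping all the chosen points linearly independent over $\Q$. This is allowed, since $0\leq\lambda\leq3\lambda_0$. For $j\geq J$, the mass of the interval is an integer $n\geq jM_j^2/4$, and $\lambda$ varies on it by a factor of at most $90$. Hence part (ii) of Lemma~\ref{block lemma} applies with $M=M_j$, and the sequence remains admissible.

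Let $P$ consist of the numbers $\e^u$ with $u\in\bigcup_jX_j$. For the completed sequence we have $\sum_{p\in P}\delta_{\log p}=\lambda+W$. By (ii) and Fourier inversion, $\hat\lambda_2=\log(1+U/B)$. Therefore
\begin{equation*}
	\zeta_N=\exp(\hat\lambda+\hat W+\hat\Pi)=ZG(B+U),\qquad3/2<\sigma<2.
\end{equation*}

It remains to check \eqref{riemann} and \eqref{fe}. For a piece of index $j\geq J$, we have $|f|+|R_f|\lesssim T^2\e^{-j/2}$ on the line $\sigma=2$. Indeed, in part (c) of Theorem~\ref{completion theorem} we use \eqref{gap} if $M\geq T$, and $T^{-3d/2}\leq\e^{-3j}$ otherwise. By part (a) and the maximum principle, the series $\sum_f\gamma_q(f+R_f)$ converges uniformly for $-1\leq\sigma\leq2$. Its sum is bounded and invariant under $s\mapsto1-s$, and by \eqref{identity} it continues $\xi$. Since $|\xi(s)|\leq\exp(\Oh(|s|\log|s|))$ for $\sigma\geq2$, we obtain \eqref{fe} by reflection. As $\gamma$ has a pole at the origin, $\zeta_N$ is analytic except for at most a simple pole at $s=1$. A Dirichlet series with positive coefficients is singular at its abscissa of convergence, so the pole is present and its residue is positive.
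\end{proof}

\begin{proof}[Proof of Theorem \ref{existence theorem}]
Take $\lambda_1=0$ and $M_j'=M_j$. Then $B=1$, and \eqref{U bound} bounds all of $U$. This gives (i) of Lemma~\ref{recursion lemma}. Moving the line in \eqref{lambda2} to $\sigma=1-\epsilon$, we get $|\lambda_2(u)|\lesssim\e^{-\epsilon J}\e^{(1-\epsilon)u}$, which gives (ii) for large $q$. So there is a system of type $(\gamma,q)$ with $\zeta_N=ZG(1+U)$.

For any $\sigma_1\in(1/2,1)$, we may apply Lemma~\ref{U lemma} with $(\sigma_1-1/2)/3$ in place of $\epsilon$. It shows that $U$ is analytic and bounded for $\sigma_1\leq\sigma<2$, with a bound which tends to zero as $q\to\infty$. By \eqref{G size}, we get $\mu_N(\sigma)=0$ for $\sigma>1/2$, and by continuity for $\sigma=1/2$. The choice $\sigma_1=\theta$ gives the statement on the zeros.
\end{proof}

\section{The zero-free region and the convexity bound}\label{section: main}

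We come to the main result.

\begin{theorem}\label{main theorem}
Let $d>4$. For all sufficiently large $q$ there is a system $N$ of type $(\gamma,q)$ with both of the following properties.
\begin{enumerate}
\item[(a)] The function $\zeta_N$ has zeros $\rho_k$ with $\Im\rho_k\to\infty$, such that $(1-\Re\rho_k)\log\Im\rho_k$ tends to a finite positive limit.
\item[(b)] For $0\leq\sigma\leq1$ we have $\mu_N(\sigma)=d(1-\sigma)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We let the density of the primes oscillate with frequency $\tau_k$, on a scale just below $\tau_k^{d/2}$. Let $h(v)=(v-1/2)^m(1-v)^m/100$ on $[1/2,1]$, and $h=0$ elsewhere. Then
\begin{equation}\label{h}
	|\hat h(z)|\leq\e^{\max\{0,-\Re z\}}\min\Big\{\frac1{100},\frac C{(1+|z|)^m}\Big\},\qquad\hat h(-x)\gtrsim\frac{\e^x}{x^{m+1}}\quad(x\geq1).
\end{equation}
For $k\geq1$, put $L_k=8^kJ$, $\tau_k=\e^{L_k}$ and $\ell_k=\frac d2L_k-L_k^{2/3}$. Following \cite{dmv}, we define
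\begin{equation}\label{product}
	B(s)=\prod_{k\geq1}\Big(1-\hat h\big(\ell_k(s-1-\im\tau_k)\big)\Big)\Big(1-\hat h\big(\ell_k(s-1+\im\tau_k)\big)\Big).
\end{equation}
Taking logarithms, we see that $B=\exp\hat\lambda_1$, where
\begin{equation*}
	\lambda_1(u)=-2\e^u\sum_{k\geq1}\frac{\cos(\tau_ku)}{\ell_k}\sum_{n\geq1}\frac{h^{*n}(u/\ell_k)}n.
\end{equation*}
The function $h^{*n}$ is bounded by $100^{-n}$ and supported in $[n/2,n]$. Since $\ell_{k+1}>2\ell_k$, this interval contains at most one of the numbers $u/\ell_k$. As $\ell_1\geq20$, it follows that $|\lambda_1|\leq2\lambda_0/99$. So $\lambda_0+\lambda_1$ is as required in Lemma~\ref{recursion lemma}. We take $M_j'=j\e^{2j/d}$ for $j\geq J$.

For a given $t$, at most one factor in \eqref{product} has $|t\pm\tau_k|<\tau_k/2$. We call it the resonant factor. By \eqref{h}, for $\sigma\geq1/2$ the product of all the others is
\begin{equation}\label{others}
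	1+\Oh\Big(\sum_k\tau_k^{d/4-m}\Big)=1+\Oh(\e^{-J}).
\end{equation}
Write $\omega_k(t)=1+\big||t|-\tau_k\big|$. It follows in the same way that $B$ has polynomial growth for $\sigma\geq1/2$, and that
\begin{equation*}
	|B(\tfrac34+\im t)-1|\lesssim\Lambda(t),\qquad\text{where}\quad\Lambda(t)=\sum_k\e^{\ell_k/4}\omega_k(t)^{-m}.
\end{equation*}

We estimate the terms of $U$ which come from $Y'$. Moving the line in \eqref{pieces} to $\Re z=3/4$, we get
\begin{equation*}
	|Y_j'(s)|\lesssim T^2\E\Lambda(t)\,\e^{j(3/4-\sigma)},\qquad-1\leq\sigma\leq2.
\end{equation*}
Let $1-\epsilon\leq\sigma\leq2$. We use Lemma~\ref{filter lemma} and split the sum at $\e^j=T^{d/2}$. Since $2m/d\geq2$, this gives
\begin{equation*}
	\sum_{j\geq J}|\kappa_{M_j'}Y_j'|\lesssim T^2\E\Lambda(t)\sum_{j\geq J}\frac{\e^{j(3/4-\sigma)}}{(1+T/M_j')^m}\lesssim T^2\E\Lambda(t)\,T^{d(3/4-\sigma)/2}.
\end{equation*}
The pieces from $Y'$ in the last sum of \eqref{R sum} have $\e^j\leq\e^JT^{d/2}$. They contribute
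\begin{equation*}
	\lesssim(qT^d)^{1/2-\sigma}\,T^2\E\Lambda(t)\,(\e^JT^{d/2})^{\sigma-1/4}\lesssim T^2\E\Lambda(t)\,T^{d(3/4-\sigma)/2}.
\end{equation*}
Now $\e^{\ell_k/4}=\tau_k^{d/8}\exp(-L_k^{2/3}/4)$, while $\tau_k\leq T\omega_k$ and $\E\lesssim\omega_k\exp(C\sqrt{L_k})$. Since $m-d/8-1\geq2$, we find that
\begin{equation*}
	\E\,T^{-d/8}\Lambda(t)\lesssim\Theta(t),\qquad\text{where}\quad\Theta(t)=\sum_k\frac{\exp(-L_k^{2/3}/5)}{\omega_k(t)^2}.
\end{equation*}
The remaining terms of \eqref{R sum} and of $U$ are bounded as in Lemma~\ref{U lemma}. Altogether,
\begin{equation}\label{U main}
	|U(s)|\lesssim\e^{-\epsilon J}T^{-1-\epsilon}+T^{d(1-\sigma)/2}\Theta(t),\qquad1-\epsilon\leq\sigma\leq2,
\end{equation}
and this bound holds for the sum of the moduli of the terms.

Put $\eta=\min\{\epsilon/2,1/d\}$, and consider the region $1-\eta/\log T\leq\sigma\leq2$. The resonant factor has $\ell_k\leq d\log T$, so in this region it differs from one by at most $\e/100$. By \eqref{others}, we have $|B|\geq1/2$ there, and hence
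\begin{equation*}
	|U/B|\lesssim w(t),\qquad\text{where}\quad w(t)=\e^{-\epsilon J}T^{-1-\epsilon}+\Theta(t).
\end{equation*}
Both $\sup w$ and $\int_\R w\log T\dif t$ tend to zero as $q\to\infty$. This gives (i) of Lemma~\ref{recursion lemma}. Moving the line in \eqref{lambda2} to the curve $\sigma=1-\eta/\log T$, we get
\begin{equation*}
	|\lambda_2(u)|\lesssim\e^u\int_\R\e^{-\eta u/\log T}w(t)\dif t\leq\frac{\e^u}{\eta u}\int_\R w(t)\log T\dif t,
\end{equation*}
which gives (ii). So, for every large $q$, there is a system of type $(\gamma,q)$ with $\zeta_N=ZG(B+U)$ for $1-\epsilon\leq\sigma<2$. We fix such a system and let $k\to\infty$.

To prove (a), put $s=1+\im\tau_k+z/\ell_k$, with $z$ in a compact set. The resonant factor is $1-\hat h(z)$. By \eqref{h} and dominated convergence, the product of the other factors tends to one. By \eqref{U main}, $U(s)$ tends to zero. Thus $B+U\to1-\hat h(z)$ locally uniformly. By \eqref{h}, this limit has a zero $z=-x_0$ with $x_0>0$. Hurwitz's theorem now yields zeros
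\begin{equation*}
	\rho_k=1+\im\tau_k-\frac{x_0+o(1)}{\ell_k},
\end{equation*}
and so (a) holds with the limit $2x_0/d$.

To prove (b), put $s=1-\epsilon+\im\tau_k$. By \eqref{h}, \eqref{others} and \eqref{U main},
\begin{equation*}
	|B(s)|\gtrsim\tau_k^{d\epsilon/2}\ell_k^{-m-1}\exp(-\epsilon L_k^{2/3}),\qquad|U(s)|\lesssim\tau_k^{d\epsilon/2}\exp(-L_k^{2/3}/5).
\end{equation*}
Since $\epsilon<1/5$, we have $U(s)=o(|B(s)|)$. By \eqref{Z size} and \eqref{G size}, it follows that $|\zeta_N(s)|\geq\tau_k^{d\epsilon/2-o(1)}$. Hence there is equality in \eqref{convexity} at $\sigma=1-\epsilon$. As $\mu_N$ is convex, equality at an interior point implies equality on all of $[0,1]$.
\end{proof}

To pass from the zeros to the primes, we use the following result from \cite{revesz}, in the form given in \cite[section 1.1]{broucke}.

\begin{thm}[R\'ev\'esz]
Suppose that the counting function of $N$ is $Ax+\Oh(x^\theta)$, with $A>0$ and $\theta<1$. Let $\eta:[0,\infty)\to(0,1-\theta]$ be such that $\eta(\e^u)$ is convex for $u\geq0$, and put $\omega(x)=\inf_{t\geq1}(\eta(t)\log x+\log t)$. If $\zeta_N$ has infinitely many zeros with $\sigma\geq1-\eta(|t|)$, then for every $\delta>0$,
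\begin{equation*}
	\psi_P(x)-x=\Omega_\pm\big(x\e^{-(1+\delta)\omega(x)}\big).
\end{equation*}
\end{thm}

The zeta function of a system of type $(\gamma,q)$ has polynomial growth in vertical strips. So the first hypothesis follows from a smoothed Perron formula and the monotonicity of the counting function. Taking $\eta(t)=C/(C'+\log t)$ for $t\geq1$, with suitable constants, we obtain the following.

\begin{corollary}\label{pnt corollary}
For the system of Theorem~\ref{main theorem} there is a constant $c>0$ such that
\begin{equation*}
	\psi_P(x)-x=\Omega_\pm\big(x\e^{-c\sqrt{\log x}}\big).
\end{equation*}
\end{corollary}

For a number field of given signature, $q$ is a fixed multiple of the modulus of the discriminant. By Hermite's theorem, only finitely many fields have discriminant below a given bound. This gives a second corollary.

\begin{corollary}
Let $n\geq5$. For all but finitely many number fields of degree $n$, there is a Beurling system whose zeta function has exactly the functional equation of the Dedekind zeta function of the field, and for which the conclusions of Theorem~\ref{main theorem} and Corollary~\ref{pnt corollary} hold.
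\end{corollary}

\section{A result on Siegel zeros}\label{section: siegel}

Our last theorem shows that the exception allowed in \eqref{region} is needed.

\begin{theorem}\label{siegel theorem}
Let $d>4$. There is a constant $c>0$ such that, for all sufficiently large $q$, some system of type $(\gamma,q)$ has a zeta function with a real zero in $(1-q^{-c},1)$.
\end{theorem}

\begin{proof}
Put $\delta=\e^{-\epsilon J/4}$, so that $\delta\asymp q^{-\epsilon/400}$. Take $\lambda_1(u)=-\e^{-\delta u}\lambda_0(u)$ and $M_j'=M_j$. For $u\geq10$,
\begin{equation}\label{sparse}
	\lambda_0(u)+\lambda_1(u)=\frac{\e^u(1-\e^{-\delta u})}u\geq\frac{\delta\e^u}{2u}.
\end{equation}
This function varies by a factor of at most $\e^2$ on intervals of length two. Since $2a<1-6\epsilon$, it exceeds $u\e^{2au}$ for $u\geq J$.

We have $B(s)=1/Z(s+\delta)$. This is an entire function whose only zero is a simple one at $1-\delta$. By \eqref{Z size},
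\begin{equation*}
	|B(s)|\asymp\min\{1,|s-1+\delta|\},\qquad1/2\leq\sigma\leq2.
\end{equation*}
In particular, $B$ is bounded uniformly in $\delta$. So \eqref{U bound} applies to all the terms of $U$, and gives $|U|\lesssim\delta^4T^{-1-\epsilon}$. Hence
\begin{equation}\label{siegel bound}
	|U/B|\lesssim\delta^3T^{-1-\epsilon}\qquad\text{if}\quad1-\epsilon\leq\sigma\leq2,\quad|s-1+\delta|\geq\delta/2.
\end{equation}
Moving the line in \eqref{lambda2} to $\sigma=1-\delta/2$, we get
\begin{equation*}
	|\lambda_2(u)|\lesssim\delta^3\e^{(1-\delta/2)u}\lesssim\delta^2\e^u/u.
\end{equation*}
In view of \eqref{sparse}, Lemma~\ref{recursion lemma} applies for large $q$. It gives a system of type $(\gamma,q)$ with $\zeta_N=ZG(B+U)$. By \eqref{siegel bound} and Rouch\'e's theorem, $\zeta_N$ has exactly one zero in the disc $|s-1+\delta|<\delta/2$. By symmetry, this zero is real.
\end{proof}

\section{Concluding remarks}\label{section: remarks}

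The condition $d>4$ comes from the choice of $a$. Theorem~\ref{completion theorem} asks for control of the frequencies up to $x^{2/d}$, while lemmas~\ref{block lemma} and~\ref{U lemma} provide it below $x^{1/2}$. We have proved nothing for $d\leq4$, and in particular nothing about the functional equation of the Riemann zeta function itself. Nor does the proof of Theorem~\ref{existence theorem} give a system satisfying the Riemann hypothesis, since $q$ depends on $\theta$.

Our primes are not ordinary integers, so the systems $N$ are not among the sets considered in \cite{olsen}. They do, however, have the pole-like behaviour studied there in its strongest form. By \eqref{riemann}, the integral operator with kernel $\pi^{-1}\Re\zeta_N$ on a bounded segment of the line $\sigma=1$ is $A$ times the identity, plus an operator with a real-analytic kernel.

Theorems~\ref{main theorem} and~\ref{siegel theorem} put a limit on what general methods can achieve. An argument which applies in every degree, and which uses only the Euler product, the positivity of the coefficients, the analytic continuation and the functional equation, cannot improve the order of the zero-free region, exclude a Siegel zero, or save a power over the convexity bound. This may be compared with the weak subconvexity theorem of K.~Soundararajan \cite{sound}, which saves a power of the logarithm for a general class of $L$-functions. It may also be compared with the zero-free half-plane $\sigma>7/8$ recently announced for Dirichlet $L$-functions \cite{openai}. That result covers the Dedekind zeta functions of abelian fields, and by Theorem~\ref{main theorem} it has no counterpart for Beurling zeta functions with the same functional equations, when the degree is at least five and the discriminant is large.

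\end{document}
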